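# A positive nonlinear CCFM equation with an exact BK limit, and the saturation of its saturation scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of gluon saturation in exclusive observables need an evolution equation with both the BK nonlinearity and the angular ordering of CCFM. Existing proposals add the nonlinear term by analogy or replace it by an absorptive boundary. We instead impose the maximal emission angle on the BK equation and reorder the result exactly in angle. This gives a nonlinear CCFM equation in which every term is non-negative and saturation enters through a form factor. We prove that its solution exists for all $x$ and tends to the BK solution at large hard scale $p$. We also prove that the saturation scale saturates: at fixed $p$ and $x\to0$ the solution tends to a universal function of $k/p$. We give this function in closed form, with a uniform error of at most $\bar\alpha_s^{3/2}/(8e)$.

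## 1 Introduction

Forward processes at the LHC probe dense gluon systems with a hard scale. In high energy factorization [1] the high density is described by the Balitsky–Kovchegov (BK) equation [2]. The dependence on the hard scale is described by the CCFM equation [3], which is linear.

The two have been combined in several ways. In [4,5] CCFM was supplied with an absorptive boundary. With this method Avsar and Staśto [5] found, numerically and by semi-analytic estimates, that the saturation scale eventually stops growing at fixed hard scale.

A dynamical equation, known as KGBJS, was proposed in [6,7] by inserting the quadratic term of the resummed BK equation into CCFM. Ref. [7] asked whether the saturation scale saturates in such a formulation. The KGBJS equation and its variants [8,9] have been studied numerically [9,10]. Their nonlinear term is subtracted, so the sign of the solution is not manifest, and their solutions differ from those of BK [10]. Recent parton showers with saturation [11,12] are based on evolution in energy and not on angular ordering.

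Here we derive the nonlinear CCFM equation from the definition of the maximal angle. We obtain:

1. a unique global non-negative solution, whose limit at large hard scale is exactly the BK solution (Theorem 1);
2. an equivalent angular-ordered equation with positive weights, which fixes the form of the nonlinearity (Theorem 2);
3. a proof that the saturation scale saturates, together with the limiting amplitude (Theorem 3).

Several ingredients are known. Salam [13] showed that reordering in angle, with soft emissions kept, makes BFKL and CCFM final states agree at leading logarithmic accuracy. Shi, Wei and Zhou [11] placed the nonlinear term in a form factor for the energy-ordered evolution. Our sum over ladders is a version of the Monte Carlo solution of BFKL [14]. The BK saturation exponent is known from [15], and sine-shaped barriers are standard for reaction–diffusion fronts [16].

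## 2 Exclusive form of the BK equation with a maximal angle

We take a homogeneous target and a fixed coupling $a\equiv\bar\alpha_s=N_c\alpha_s/\pi$, and set $Y=\ln(x_0/x)$. Define

$$
\mathcal K_pf(k)=\int\frac{d^2\mathbf q}{\pi q^2}\Big[\theta(p-q)f(|\mathbf k+\mathbf q|)-\theta(k-q)f(k)\Big].\tag{1}
$$

The BK equation for the dipole amplitude in momentum space is $\partial_Y\Phi_{BK}=a\mathcal K_\infty\Phi_{BK}-a\Phi_{BK}^2$. The BFKL kernel $\mathcal K_\infty$ has eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ on $k^{-2\gamma}$. Let $\gamma_s\approx0.63$ minimize $\chi(\gamma)/\gamma$, and put $\lambda=a\chi(\gamma_s)/\gamma_s=a\chi'(\gamma_s)\approx4.88\,a$.

A gluon with energy fraction $x/z$ and transverse momentum $q$ is emitted at an angle proportional to $zq/x$. The CCFM scale $p$ is defined so that the largest allowed angle corresponds to $p/x$. We make two requirements:

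- real emissions beyond this angle are forbidden in every branch of a fan diagram;
- the virtual corrections and the fusion vertex are those of BK.

A fixed maximal angle means a fixed $pe^Y$. The amplitude $\Phi(Y,k,p)$ therefore obeys

$$
D\Phi=a\mathcal K_p\Phi-a\Phi^2,\qquad D\equiv\partial_Y-p\,\partial_p,\qquad \Phi(0,k,p)=\Phi_0(k).\tag{2}
$$

With $\ln_+=\max(\ln,0)$, we assume that for some $k_0$ and $C_0$

$$
0\le\Phi_0(k)-\ln_+\frac{k_0}{k}\le C_0\min\{1,(k_0/k)^{2\gamma_s}\}.\tag{3}
$$

This describes a black disc at small $k$ and allows a perturbative $1/k^2$ tail. The GBW input $\Phi_0=\frac12E_1(k^2/Q_0^2)$ is an example. Condition (3) implies $\Phi_0\le C/k$.

Write $\ell=\ln(k/p)$. Then $\mathcal K_p=L_p-2\ell$, where

$$
L_pf=\int_{q<p}\frac{d^2\mathbf q}{\pi q^2}\big[f(|\mathbf k+\mathbf q|)-f(k)\big]=\int_{q<p}\frac{d^2\mathbf q}{2\pi}\,\ln^2\frac pq\;\nabla^2f(\mathbf k+\mathbf q).\tag{4}
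$$

The second form follows by integrating over $q$ Green's formula for the mean of $f$ on a circle of radius $q$.

**Sum over ladders.** We follow the ladder from the hard scattering towards the target, with $s=\ln(1/z)$, and treat transverse vectors as complex numbers. Let $(s_i,\zeta_i)$ be Poisson points with intensity $a\,ds\,d^2\zeta/(\pi|\zeta|^2|1+\zeta|)$. Put

$$
\mathbf l_s=\mathbf k\prod_{s_i\le s}(1+\zeta_i),\qquad \mathbf q_i=\zeta_i\,\mathbf l_{s_i-},\qquad M_s=\sup_{s_i\le s}q_ie^{-s_i}.
$$

The product converges absolutely, so $l_s$ stays away from $0$ and $\infty$ on bounded intervals. Each ladder has the weight

$$
W_s=e^{\omega s}\,\frac{l_s}{k}\,\theta(p-M_s),\qquad \omega=a\chi(\tfrac12).\tag{5}
$$

For a function $f(Y,k,p)$ we write $f_s=f(Y-s,l_s,pe^s)$.

Call $f$ *admissible* if, at fixed $pe^Y$, it is locally Lipschitz in $(Y,k)$ for $k>0$, it is $C^1$ off finitely many curves, and $\mathcal K_pf$ is locally bounded. The jumps of $\mathbf l_s$ are summable. The law of $l_s$ has no atoms for $s>0$, so the path spends no time on these curves. Dynkin's formula therefore applies.

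The jump rate is $a\,d^2\mathbf q/(\pi q^2)$ times $l/|\mathbf l+\mathbf q|$, and

$$
\int\frac{d^2\mathbf q}{\pi q^2}\Big[\frac{l}{|\mathbf l+\mathbf q|}-\theta(l-q)\Big]=\chi(\tfrac12).
$$

It follows that

$$
W_sf_s-\int_0^sW_{s'}\,(a\mathcal K_pf-Df)_{s'}\,ds'\quad\text{is a local martingale.}\tag{6}
$$

Accordingly, a solution of (2) will mean a non-negative solution of its Feynman–Kac form,

$$
\Phi(Y,k,p)=\mathbb E\Big[W_Y\,\Phi_0(l_Y)\,e^{-a\int_0^Y\Phi_s\,ds}\Big].\tag{7}
$$

Any solution obeys $\Phi\le Ce^{\omega Y}/k$. By the Markov property $W_s\Phi_se^{-a\int_0^s\Phi}$ is a bounded martingale, so $W_s\Phi_s-a\int_0^sW\Phi^2$ is a local martingale.

We also need a second form of the weight. Let $\langle\cdot\rangle$ be the average over paths $\mathbf l_s=\mathbf k+\sum_{s_i\le s}\mathbf q_i$ built from independent *soft* emissions with rate $a\,ds\,\theta(pe^s-q)\,d^2\mathbf q/(\pi q^2)$. For a non-negative functional $F$ of the path up to $s$,

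$$
\mathbb E[W_sF]=\Big\langle F\,e^{-2a\int_0^s\ell_{s'}ds'}\Big\rangle,\qquad \ell_s=\ln\frac{l_s}{pe^s}.\tag{8}
$$

Indeed, (6) with $f=1$ shows that $W_se^{2a\int_0^s\ell}$ is a local martingale. At a jump it is multiplied by $\theta(pe^s-q)|\mathbf l+\mathbf q|/l$, which is the ratio of the two emission rates. By Girsanov's theorem for jump processes [17], it is the likelihood ratio on paths confined to any annulus around the origin.

Almost every soft path stays in some such annulus. It can be covered by finitely many discs of arbitrarily small total radius, and its law is invariant under rotations about $\mathbf k$, so it avoids the origin. This proves (8).

**Lemma 1 (comparison).** *Let $\Phi$ be a solution and let $f\ge0$ be admissible. Work at fixed $pe^Y$.*

*(i) If $Df\le a\mathcal K_pf-af^2$ (a subsolution), $kf$ is bounded, and $f\le\Phi$ at some rapidity, then $f\le\Phi$ afterwards.*

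*(ii) If $Df\ge a\mathcal K_pf-af^2$ (a supersolution) and $f\ge\Phi$ at some rapidity, then $f\ge\Phi$ afterwards.*

*Proof.* Put $Z_s=W_s(\Phi-f)_s\,e^{-a\int_0^s(\Phi+f)}$. In case (i), (6) shows that $Z$ is a local supermartingale. It is bounded below, so it is a supermartingale. Its final value is non-negative, hence $Z_0\ge0$. In case (ii) the same argument applies to $-Z$. ∎

In particular, a non-negative admissible solution of (2) with $kf$ bounded coincides with the solution of (7).

**Theorem 1.** *Equation (2) has a unique solution for all $Y\ge0$ and $0<p\le\infty$. It is continuous and non-decreasing in $p$, and $\Phi(Y,k,p)\uparrow\Phi_{BK}(Y,k)$ as $p\to\infty$.*

*Proof.* If $f$ is a second solution, $Z$ is a bounded martingale with final value zero. This gives uniqueness.

For existence, replace $\Phi^2$ by the Lipschitz function $\Phi\min(|\Phi|,n)$. Picard iteration of

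$$
\Phi=\mathbb E[W_Y\Phi_0(l_Y)]-a\int_0^Y\mathbb E\big[W_s\Phi_s\min(|\Phi_s|,n)\big]ds
$$

converges in the norm $\sup k|\Phi|$ on any bounded range of $Y$. The limit $\Phi^{(n)}$ satisfies (7) with $\min(|\Phi|,n)$ in the exponent, so it is non-negative. It decreases with $n$, by the proof of Lemma 1 with $\Phi+f$ replaced by the difference quotient of the nonlinearity. By dominated convergence its limit solves (7).

Now take $p_1<p_2\le\infty$, and label the corresponding quantities by 1 and 2. Let $\tau$ be the first $s$ with $M_s\ge p_1$. The two weights agree before $\tau$, so

$$
(W^{(2)}\Phi^{(2)}-W^{(1)}\Phi^{(1)})_s\;e^{-a\int_0^s(\Phi^{(1)}+\Phi^{(2)})},
$$

stopped at $\tau$, is a bounded martingale. Its final value vanishes unless $\tau\le Y$ and the emission at $\tau$ has $p_1\le qe^{-\tau}<p_2$. Summing over that emission with its rate gives

$$
\begin{aligned}
\Phi^{(2)}-\Phi^{(1)}=a\int_0^Y\!ds\!\!\int\limits_{p_1\le qe^{-s}<p_2}\!\!\!\frac{d^2\mathbf q}{\pi q^2}\;
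\mathbb E\Big[W^{(1)}_se^{-a\int_0^s(\Phi^{(1)}+\Phi^{(2)})}\,\Phi(Y-s,|\mathbf l_s+\mathbf q|,p_2e^s)\Big].
\end{aligned}\tag{9}
$$

The right side is non-negative. It is at most $Ce^{\omega Y}/k$ times the probability that some emission has $p_1\le q_ie^{-s_i}<p_2$. This probability vanishes when the interval shrinks to a positive point, and also when $p_1\to\infty$. ∎

### 2.1 The angular-ordered nonlinear equation

In this subsection we use $x$ in place of $Y$ as the first argument. The small-$x$ part of the KGBJS equation [6,7] is

$$
\begin{aligned}
\mathcal E(x,k,p)=\mathcal E_0+a\int\frac{dz}z\int\frac{d^2\mathbf q}{\pi q^2}\,&\theta(p-zq)\,e^{-a\ln\frac1z\ln\frac{k^2}{zq^2}}\\
&\times\Big[\mathcal E\big(\tfrac xz,|\mathbf k+\mathbf q|,q\big)-q^2\delta(q^2-k^2)\,\mathcal E^2\big(\tfrac xz,q,q\big)\Big].
\end{aligned}\tag{10}
$$

Ordering (2) in angle leads to a different nonlinearity.

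**Theorem 2.** *For any resolution scale $\mu>0$ and $p\ge\mu$,*

$$
\boxed{\begin{aligned}
\Phi(x,k,p)=\Phi(x,k,\mu)+a\int_{x/x_0}^1\frac{dz}z\int\frac{d^2\mathbf q}{\pi q^2}\,&\theta(p-zq)\,\theta(zq-\mu)\\
&\times\Big\langle\Delta_{ns}\,\Delta_{sat}\,\Phi\big(\tfrac xz,|\mathbf l(1)+\mathbf q|,q\big)\Big\rangle
\end{aligned}}\tag{11}
$$

*with*

$$
\Delta_{ns}=\exp\Big[-a\int_z^1\frac{dz'}{z'}\ln\frac{l(z')^2}{z'^2q^2}\Big],\qquad
\Delta_{sat}=\exp\Big[-2a\int_z^1\frac{dz'}{z'}\,\Phi\Big(\frac{xz'}z,l(z'),z'q\Big)\Big].\tag{12}
$$

*The path $\mathbf l(z')$ starts at $\mathbf l(z)=\mathbf k$. It absorbs the recoil of independent soft gluons emitted with rate $a\,(dz'/z')\,\theta(z'q-q')\,d^2\mathbf q'/(\pi q'^2)$, that is, at angles smaller than that of $\mathbf q$.*

*Given $\Phi(x,k,\mu)$, Eq. (11) has no other solution for which $\Phi-\ln_+(k_0/k)$ is bounded on bounded ranges of $Y$ and $p\ge\mu$.*

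*Proof.* Partition $[\mu,p]$, sum (9) over the intervals, and let the mesh tend to zero. With $z=e^{-s}$, both $p_1$ and $p_2$ tend to $zq$. By continuity in $p$ the exponent tends to $-2a\int_0^s\Phi$, evaluated at the maximal angle set by $zq$.

The integrand is bounded by a constant times $l_s/|\mathbf l_s+\mathbf q|$. The azimuthal average of this ratio has only a logarithmic singularity, so it is integrable over $\mu<zq<p$ uniformly in $l_s$. Dominated convergence applies. Using (8) with $p$ replaced by $zq$, and setting $z'=ze^{s'}$, gives (11).

The solution $\Phi$ lies in the stated class by Lemma 2 and the supersolution in Step 2 below. For uniqueness, note that the region $Y'\le Y$, $\mu\le p'\le pe^{Y-Y'}$ is closed under (11). In this region $\ell+\Phi$ is bounded below for any member of the class. Hence $\Delta_{ns}\Delta_{sat}=e^{-2a\int(\ell+\Phi)}$ is bounded and is Lipschitz in $\Phi$. The azimuthal average of $\Phi(x/z,|\mathbf l+\mathbf q|,q)$ is bounded as well.

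The sup norm $n(Y')$ of the difference of two solutions therefore obeys $n(Y')\le\text{const}\int_0^{Y'}n$. By Gronwall's inequality it vanishes. ∎

**Relation to CCFM.** The usual CCFM approximation neglects the soft recoil, $\mathbf l(z')\equiv\mathbf k$. Then

$$
\Delta_{ns}=\exp\Big(-a\ln\frac1z\ln\frac{k^2}{zq^2}\Big),
$$

which is the non-Sudakov form factor in (10). In the dilute regime $\Delta_{sat}\to1$, and (11) becomes the small-$x$ CCFM equation. Our theorems concern the equation with the recoil retained.

Saturation multiplies each emission by $\Delta_{sat}\in(0,1]$, and nothing is subtracted. The factor 2 in $\Delta_{sat}$ arises because the emission with the largest angle can lie in either branch of a fan.

**The $1/(1-z)$ term.** Soft gluons with energy fractions below $x$ correspond to $s<0$. In CCFM they are emitted independently, with virtual corrections that conserve probability. Including them replaces $\Phi$ by the convolution $S_p*\Phi$, where $S_p$ is the probability distribution with Fourier transform

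$$
\exp\Big[a\int_{q<p}\frac{d^2\mathbf q}{\pi q^2}\ln\frac pq\,\big(e^{i\mathbf q\cdot\mathbf b}-1\big)\Big].
$$

Differentiation gives $p\partial_p(S_p*\Phi)=aL_p(S_p*\Phi)+S_p*p\partial_p\Phi$. With $q=(1-z)p$, the first term is the $1/(1-z)$ part of CCFM together with its Sudakov subtraction, in the soft approximation $x/z\simeq x$. The convolution preserves positivity and uniform convergence, so the limit found below also exists for $S_p*\Phi$.

### 2.2 Saturation of the saturation scale

For a threshold $N>0$ define $Q_s(Y,p)=\sup\{k:\Phi(Y,k,p)\ge N\}$. Put $B=a^{-1/2}$ and $\varepsilon=a^{3/2}/(8e)$, and let

$$
\varphi(\ell)=
\begin{cases}
B-\ell, & \ell\le0,\\[4pt]
\dfrac{B\,e^{-a\ell^2}}{1+\frac{\sqrt\pi}2\,\mathrm{erf}(\sqrt a\,\ell)}, & \ell\ge0.
\end{cases}\tag{13}
$$

**Theorem 3.** *Fix $a>0$, $\mu>0$ and $0<v<\lambda/2$.*

*(a) There are constants $c_1,c_2>0$ such that, for all $Y\ge0$ and $p\ge\mu$,*

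$$
c_1\min(p,\,k_0e^{vY})\le Q_s(Y,p)\le c_2\min(p,\,k_0e^{\lambda Y/2}).\tag{14}
$$

*(b) There is a function $\Phi_\infty(k/p)$, independent of $\Phi_0$, such that $\sup_k|\Phi-\Phi_\infty|\to0$ exponentially in $Y$, uniformly for $\mu\le p\le k_0e^{vY}$. For all $k/p$,*

$$
\boxed{\;0\le\Phi_\infty(k/p)-\varphi\Big(\ln\frac kp\Big)\le\frac{\bar\alpha_s^{3/2}}{8e}\;}\tag{15}
$$

*(c) In the same range of $p$, the ratio $Q_s/p$ tends to a constant $r_N$ independent of $\Phi_0$. For $N>\varepsilon$,*

$$
\varphi^{-1}(N)\le\ln r_N\le\varphi^{-1}(N-\varepsilon).
$$

We first show that the saturated region expands until it reaches the angular limit.

**Lemma 2.** *For each $0<v<\lambda/2$ there is $k_v>0$ such that, for all $Y$, $k$ and $p$,*

$$
\Phi(Y,k,p)\ge\ln_+\frac{\min(p,k_ve^{vY})}{k}.\tag{16}
$$

*Proof.* Let $A=\ln(k_1/k)$ and $A_+=\max(A,0)$. We claim that

$$
\mathcal K_pA_+\ge A_+^2\qquad\text{if }p\ge k_1.\tag{17}
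$$

For $k\ge k_1$ only the real term contributes, and the claim is clear. For $k<k_1$, note that $\nabla^2A_+/2\pi$ is the uniform probability measure on the circle $|\mathbf k_1|=k_1$ minus a delta function at the origin. By (4), $L_pA_+$ is the mean of $\ln_+^2(p/|\mathbf k-\mathbf k_1|)$ over that circle, minus $\ell^2$.

The mean of $\ln(p/|\mathbf k-\mathbf k_1|)$ is $\ln(p/k_1)=-(A+\ell)\ge0$. Jensen's inequality gives $L_pA_+\ge(A+\ell)^2-\ell^2$. Subtracting $2\ell A$ proves (17).

It suffices to prove the lemma for values of $v$ arbitrarily close to $\lambda/2$. We build a subsolution from two pieces.

*The tip of the front.* Restrict the real term of $\mathcal K_\infty$ to $\big|\ln(|\mathbf k+\mathbf q|/k)\big|<R$, and call the resulting eigenvalue $\chi_R(\gamma)$. It tends to $\chi$ locally uniformly in $0<\mathrm{Re}\,\gamma<1$. For $\frac12<\gamma<\gamma_s$ define

$$
2v=\frac a\nu\,\mathrm{Im}\,\chi_R(\gamma+i\nu),\qquad \sigma=a\,\mathrm{Re}\,\chi_R(\gamma+i\nu)-2v\gamma .
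$$

For $R$ large and then $\nu$ small, $2v$ is close to $a\chi'(\gamma)$ and $\sigma$ is close to $a(\chi-\gamma\chi')>0$. Taking $\gamma$ near $\gamma_s$ brings $v$ as close to $\lambda/2$ as we wish. We also take $\nu$ so small that $\pi/\nu>2R$ and $\pi/(4\nu)>A_0\equiv\sqrt{2v/a}$.

Set $k_1=ce^{vY}$ and $\xi=\pi/(2\nu)-2A$. Let

$$
f_1=\frac\sigma a\,e^{-\gamma\xi}\sin\nu\xi\quad\text{for }0<\nu\xi<\pi,\qquad f_1=0\quad\text{elsewhere}.
$$

By the choice of $v$ and $\sigma$, the untruncated function $e^{-\gamma\xi}\sin\nu\xi$ is an eigenfunction of $a\times(\text{restricted kernel})-D$ with eigenvalue $\sigma$. From inside the window, the restricted kernel reaches outside points only where the sine is negative. Setting the function to zero there increases the result.

If $p\ge\Gamma k_1$, with $\Gamma=(1+e^R)e^{\pi/(4\nu)}$, the angular limit removes none of the restricted emissions. Inside the window we thus have

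$$
a\mathcal K_pf_1-Df_1\ge\sigma f_1\ge af_1^2 .
$$

*The saturated region.* Choose $0<m\le\frac12$ with $mA_0<\min_{0\le A\le A_0}f_1$. Put $d=\sqrt{2v/(am)}>A_0$ and

$$
f_2=mA_++(1-m)(A-d)_+ .
$$

For $A>0$, inequality (17) gives

$$
\mathcal K_pf_2-f_2^2\ge m(1-m)\min(A,d)^2 .
$$

We have $Df_2=mv$ for $0<A<d$ and $Df_2=v$ for $A>d$. Hence $f_2$ satisfies the subsolution inequality for $A\ge A_0$. For $0\le A\le A_0$ it lies below $f_1$.

The real term of the kernel is monotone in $f$. Therefore $f=\max(f_1,f_2)$ is a subsolution as long as $p\ge\Gamma k_1$. It satisfies $f\ge(A-d)_+$, and by (3) it lies below $\Phi_0$ at $Y=0$ if $c$ is small.

*Meeting the angular limit.* Fix $(Y,p)$ and let $P(Y')=pe^{Y-Y'}$. Let $Y_1$ be the last rapidity in $[0,Y]$ at which $P\ge\Gamma k_1$, with $Y_1=0$ if there is none. By Lemma 1, at $Y_1$ we have $\Phi\ge\ln_+(k_2/k)$, where $k_2=ce^{vY_1-d}$.

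The function $\ln_+(\min(k_2,P)/k)$ does not increase with $Y'$, so it is a subsolution by (17). It follows that $\Phi(Y,k,p)\ge\ln_+(\min(k_2,p)/k)$.

Put $T=d+\ln\Gamma$. If $Y-Y_1\ge T$, then $\Gamma k_1\ge P$ at $Y_1$, which gives $k_2\ge p$. Otherwise $k_2\ge ce^{-d-vT}e^{vY}$. This proves (16) with $k_v=ce^{-d-vT}$. ∎

*Proof of Theorem 3.*

**Step 1: bounds on $Q_s$.** The lower bound in (14) follows from Lemma 2. The upper bound follows from

$$
\Phi\le C_1\Big(\frac{k_0^2e^{\lambda Y}}{k^2}\Big)^{\gamma_s},\qquad \Phi\le C_2\,\frac pk .\tag{18}
$$

The first function is a supersolution because $\mathcal K_p\le\mathcal K_\infty$ on positive functions.

For the second, the forbidden emissions with $p<q<k$ have $|\mathbf k+\mathbf q|<2k$. Hence $k\,\mathcal K_p(1/k)\le\chi(\frac12)-\max(\ell,0)$. Since $D(p/k)=-p/k$, we have a supersolution if

$$
C_2e^{-\ell}+\max(\ell,0)\ge\chi(\tfrac12)+1/a\quad\text{for all }\ell .
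$$

This holds when $\ln C_2\ge\chi(\frac12)+1/a$. For large $C_1$ and $C_2$, both functions exceed $\Phi_0$ at $Y=0$ for all $p\ge\mu$. This proves (a).

**Step 2: the profile.** With $\ell_-=\max(-\ell,0)$, the function (13) satisfies

$$
\varphi'=-a(2\ell\varphi+\varphi^2+\ell_-^2).
$$

For $\ell>0$ put $G=1+\varphi'<1$. Then $G(0)=0$ and

$$
G'=\varphi''=2a\ell(1-G)-2a\varphi G .
$$

So $G\ge0$, and therefore $\ell+\varphi\ge B$ and $\varphi''\le2a\ell$. We can also write $\varphi''=2a\varphi\,[a(\ell+\varphi)(2\ell+\varphi)-1]$, which shows that $\varphi''\ge0$.

The function $h=\varphi+\ell-B$ vanishes for $\ell\le0$. Its Laplacian is $\varphi''/k^2$, so

$$
0\le\nabla^2h\le\frac{1}{p^2}\sup_{\ell>0}2a\ell e^{-2\ell}=\frac{a}{e\,p^2}.
$$

The weight in the second form of (4) has total mass $p^2/4$. Hence $\rho\equiv L_ph$ obeys $0\le\rho\le a/(4e)$. Equation (4) also gives $L_p(-\ell)=-\ell_-^2$.

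Using $D\ell=1$, we find for $f=\varphi(\ell)+u(Y)$ that

$$
a\mathcal K_pf-af^2-Df=a\rho-2a(\ell+\varphi)u-au^2-u'.\tag{19}
$$

The functions $u_+(t)=B(\coth\sqrt a\,t-1)>0$ and $u_-(t)=B(\tanh\sqrt a\,t-1)<0$ both solve $u'=-2\sqrt a\,u-au^2$. Since $\ell+\varphi\ge B$ and $2\sqrt a\,\varepsilon=a^2/(4e)$, Eq. (19) has two consequences.

- The function $\varphi+\varepsilon+u_+(Y+Y_0)$ is a supersolution. By (3) it exceeds $\Phi_0$ at $Y=0$ when $Y_0>0$ is small enough, uniformly for $p\ge\mu$.
- The positive part of $\varphi+u_-(t)$, with $t$ the rapidity elapsed from any starting point, is a subsolution. At $t=0$ it equals $\ln_+(p/k)$.

Choose $v<v'<\lambda/2$ and let

$$
t=\min\Big\{Y,\ \frac{\ln(k_{v'}e^{v'Y}/p)}{1+v'}\Big\}.
$$

For $p\le k_0e^{vY}$ and large $Y$, $t$ is at least a fixed positive multiple of $Y$. At rapidity $Y-t$ the hard scale is $pe^t\le k_{v'}e^{v'(Y-t)}$. Lemma 2 then gives $\Phi\ge\ln_+(pe^t/k)$ at that rapidity. By Lemma 1, for $0\le s<t$ and all $k$,

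$$
u_-(t-s)\le\Phi(Y-s,k,pe^s)-\varphi\Big(\ln\frac k{pe^s}\Big)\le\varepsilon+u_+(t-s).\tag{20}
$$

**Step 3: convergence.** Take two solutions $\Phi$ and $\tilde\Phi$, possibly with different $\Phi_0$, $Y$ and $p$, for which (20) holds with the same $t>B$. Equation (2) is invariant under a common rescaling of $k$ and $p$, so we may give them the same final $p$.

For $s\le t-B$ we have $|u_\pm(t-s)|<B/2$. By (20), in this range

$$
2\ell+\Phi+\tilde\Phi\ge B,\qquad |\Phi-\tilde\Phi|\le B+\varepsilon .
$$

The martingale $Z$ of Lemma 1 and the identity (8) now give

$$
|\Phi-\tilde\Phi|\le\Big\langle|\Phi-\tilde\Phi|_{t-B}\;e^{-a\int_0^{t-B}(2\ell+\Phi+\tilde\Phi)_s\,ds}\Big\rangle\le(B+\varepsilon)\,e^{1-\sqrt a\,t}.
$$

As functions of $k/p$, the solutions thus form a uniform Cauchy family as $t\to\infty$. They have a common limit $\Phi_\infty$, which they approach exponentially fast. Setting $s=0$ in (20) and letting $t\to\infty$ gives (15). This proves (b).

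**Step 4: the limit of $Q_s/p$.** In (9) keep only $s\le1$ and let $Y\to\infty$. Since $\Phi_\infty\ge\varphi>0$, Fatou's lemma shows that the right side has a positive lower limit. Hence $\Phi_\infty$ is strictly decreasing.

By (15) it diverges as $k/p\to0$, and by (18) it vanishes as $k/p\to\infty$. Uniform convergence then gives $Q_s/p\to r_N=\sup\{r:\Phi_\infty(r)\ge N\}$. The bounds on $r_N$ follow from (15). ∎

For $\bar\alpha_s=0.2$ the error in (15) is below $0.0042$, while $\varphi(0)\approx2.24$. For $N=1$, formula (13) then gives $Q_s\to3.9\,p$, and the two bounds in (c) differ by less than one per cent in $r_N$.

Below the hard scale the limiting amplitude is $\ln(pe^{1/\sqrt{\bar\alpha_s}}/k)$, up to $\varepsilon$. Above it, the factor $e^{-a\ell^2}$ in (13) is the suppression known from linear CCFM (see Eq. (2.21) of [13]). The nonlinear equation fixes its normalization and its matching to the saturated region.

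If the hard scale grows as $p=k_0e^{\kappa Y}$ with $\kappa\ge0$, Eq. (14) gives

$$
\lim_{Y\to\infty}\frac{\ln Q_s}{Y}=\min\Big(\kappa,\frac\lambda2\Big).
$$

The growth rate of $Q_s$ thus changes from that of the hard scale to that of BK exactly at $\kappa=\lambda/2$. A liberation of $Q_s$ from the hard scale was seen numerically for KGBJS in [10].

## 3 Conclusions and outlook

Imposing the maximal emission angle on the BK equation leads to the nonlinear CCFM equation (11). It has positive weights, a unique global solution and an exact BK limit. Its saturation scale saturates at a universal multiple of the hard scale, and the limiting amplitude is given by (13) and (15). The effect found with an absorptive boundary in [5], and sought in [7], is thus a property of dynamical gluon fusion in this equation.

The results hold at fixed coupling, in leading logarithmic kinematics and for a homogeneous target. As in [6,7], we read the momentum-space BK equation as a sum over emissions. This reading is an assumption, since a complete QCD description of final states involves higher correlators [11,12]. Positivity has been shown for $\Phi$ and not for the gluon density proportional to $k^2\nabla_k^2\Phi$. We make no claim about the asymptotics of the KGBJS equation (10), which (11) is meant to replace.

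Natural next steps are the running coupling, the non-singular terms of the splitting function, and the use of $\Delta_{sat}$ as an acceptance probability in an angular-ordered shower.
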